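\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\RG}{\mathbf{RG}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\load}{load}

\title[Reconfiguration beyond claw-free graphs]{Reconfiguration of Independent Transversals Beyond Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
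Hajebi and Haxell gave an algorithm that, for two independent transversals of an $r$-claw-free graph with $m$ vertex classes, finds either a reconfiguration path between them or a set $\B$ of classes dominated by at most $(2+\epsilon)|\B|$ vertices. The exponent of $m$ in its running time has order $(r/\epsilon)^4\log(r/\epsilon)$. We reduce the exponent to $O(1/\epsilon+\log r)$, which answers one of their questions, and we weaken claw-freeness to an average degree condition satisfied by all $r$-degenerate graphs and all chordal graphs. We also give a polynomial-time algorithm for arbitrary graphs, in which a part of the dominating set, of total weight at most $\eta|\B|$, is allowed to be fractional. Its exponent is $O(1/\epsilon+\log(1/\eta))$. We apply both results to perfect matchings in bipartite hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices, and let $\V=(V_1,\dots,V_m)$, with $m\ge2$, be a partition of $V(G)$ into \emph{classes}. An \emph{independent transversal} (IT) is an independent set that meets every class exactly once. The \emph{reconfiguration graph} $\RG(G,\V)$ has the ITs as its vertices, and two ITs are adjacent when their union is an independent set of size $m+1$. For $\B\subseteq\V$, let $V_\B$ be the union of the classes in $\B$. For $D\subseteq V(G)$, let $N(D)$ be the set of vertices with a neighbor in $D$. We say that $D$ \emph{dominates} a set $U$ if $U\subseteq N(D)$. We do not require $D\subseteq U$.

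Haxell~\cite{Hax95,Hax01} proved that an IT exists unless some nonempty $\B$ has $V_\B$ dominated by at most $2(|\B|-1)$ vertices. In particular, classes of size $2\Delta$ suffice in a graph of maximum degree $\Delta$. Buys, Kang, and Ozeki~\cite{BKO} showed that classes of size $2\Delta+1$ make $\RG(G,\V)$ connected, and Wdowinski~\cite{Wdo} obtained the corresponding statement for domination.

\begin{theorem}[\cite{Wdo}]
The graph $\RG(G,\V)$ is connected unless some nonempty $\B\subseteq\V$ has $V_\B$ dominated by at most $2|\B|$ vertices.
\end{theorem}

These proofs do not give efficient algorithms. Call $(G,\V)$ \emph{$r$-claw-free} if no neighborhood contains an independent set of $r$ vertices from distinct classes. Extending work of Annamalai~\cite{Ann} on hypergraph matchings, Graf and Haxell~\cite{GH} made the existence theorem algorithmic for such pairs, with $2+\epsilon$ in place of $2$. Hajebi and Haxell recently did the same for reconfiguration.

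\begin{theorem}[{\cite[Theorem 1.4]{HH}}]\label{thm:HH}
For fixed $r$ and $\epsilon>0$, there is a polynomial-time algorithm that takes an $r$-claw-free pair $(G,\V)$ with two ITs $S,R$, and finds either an $S$--$R$ path in $\RG(G,\V)$, or a nonempty $\B\subseteq\V$ and a set $D$ dominating $V_\B$ with $|D|\le(2+\epsilon)|\B|$. In the second case, all but at most $\epsilon(|\B|-1)$ vertices of $D$ form a biconstellation for some $\B_0\supseteq\B$.
\end{theorem}

Biconstellations are recalled in Definition~\ref{def:bicon}. In both the running time and the path length obtained in~\cite{HH}, the exponent of $m$ has order $(r/\epsilon)^4\log(r/\epsilon)$. Hajebi and Haxell ask whether it can be made linear in $r$ and $1/\epsilon$ \cite[Problem 9.1]{HH}. They also ask whether claw-freeness can be relaxed, or removed with an exponent depending only on $\epsilon$.

Our first theorem removes claw-freeness, at the price of a small fractional error term. A \emph{weighting} is a function $f:V(G)\to\mathbb R_{\ge0}$, and $|f|$ denotes its total weight. A pair $(D,f)$ \emph{dominates} $U$ if the neighborhood of every vertex of $U\setminus N(D)$ has weight at least $1$. Throughout the paper, all algorithms are deterministic and all implicit constants are absolute.

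\begin{theorem}\label{thm:main}
Let $\epsilon,\eta\in(0,1]$ and $a=1/\epsilon+\log(1/\eta)$. There is an algorithm that takes any pair $(G,\V)$ with two ITs $S,R$, and finds in time $m^{O(a)}n^{O(1)}$ either
\begin{itemize}
\item[-] an $S$--$R$ path of length $m^{O(a)}$ in $\RG(G,\V)$, or
\item[-] a nonempty $\B\subseteq\V$ and a pair $(D,f)$ dominating $V_\B$ such that $|D|+|f|\le(2+\epsilon)|\B|$ and $|f|\le\eta|\B|$.
\end{itemize}
\end{theorem}

The weighting can be dispensed with under a hypothesis much weaker than claw-freeness. A \emph{partial independent transversal} (PIT) is an independent set that meets every class at most once. Being $r$-claw-free means that the union of any two disjoint PITs induces a graph of maximum degree less than $r$. We bound only the average degree: $(G,\V)$ is \emph{$r$-sparse} if $G[P\cup Q]$ has at most $r|P\cup Q|$ edges for all disjoint PITs $P,Q$. Every $r$-claw-free pair is $r$-sparse. Whatever the partition, $r$-degenerate graphs are $r$-sparse and chordal graphs are $1$-sparse.

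\begin{theorem}\label{thm:sparse}
Let $r\ge1$ be an integer, let $\epsilon\in(0,1]$, and let $a=1/\epsilon+\log r$. There is an algorithm that takes an $r$-sparse pair $(G,\V)$ with two ITs $S,R$, and finds in time $m^{O(a)}n^2$ either
\begin{itemize}
\item[-] an $S$--$R$ path of length $m^{O(a)}$ in $\RG(G,\V)$, or
\item[-] a nonempty $\B\subseteq\V$ and a set $D$ dominating $V_\B$ such that $|D|\le(2+\epsilon)|\B|$.
\end{itemize}
If $(G,\V)$ is $r$-claw-free, then in the second case all but at most $\epsilon(|\B|-1)$ vertices of $D$ form a biconstellation, without isolated vertices, for some $\B_0\supseteq\B$.
\end{theorem}

This contains Theorem~\ref{thm:HH} and answers \cite[Problem 9.1]{HH}, with a logarithmic dependence on $r$ where a linear one was asked for. In terms of the maximum degree, Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:degree}
Let $\epsilon\in(0,1]$, and let $G$ have maximum degree at most $\Delta$, where $\Delta\ge3$.
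\begin{enumerate}[(a)]
\item One of the two outcomes of Theorem~\ref{thm:sparse}, with $a=1/\epsilon+\log\log\Delta$, can be found in time $m^{O(a)}n^{O(1)}$.
\item If every class has size at least $(2+\epsilon)\Delta$, then a path of length $m^{O(1/\epsilon)}$ between any two ITs can be found in time $m^{O(1/\epsilon)}n^{O(1)}$.
\end{enumerate}
\end{corollary}

Part (b) is the setting of \cite[Problem 9.3]{HH}. The problem of finding one IT in that setting was treated by Graf, Harris, and Haxell~\cite{GHH}. For classes of size $2\Delta+1$, part (b) gives diameter $m^{O(\Delta)}$, whereas the exponent from~\cite{HH} has order $\Delta^8\log\Delta$. For classes of size $4\Delta$, Cames van Batenburg, Haxell, Kang, and Wdowinski~\cite{CHKW} showed that the diameter is at most $2m-1$.

Our algorithm grows Haxell's alternating trees, but it is organized as a recursion on the \emph{slack}, the amount by which the current candidate for $D$ is below its permitted size. One level of the recursion follows all chains of vertices with a single blocker, and passes to the next level only after the slack has grown by a fixed factor. The depth is therefore $O(\log m)$ for every $\epsilon$. Vertices with many blockers are handled by taking a well-spread sample of candidates, and then alternately halving the sample and using the deeper levels to remove its blockers. The sample is halved only when it has few blockers relative to its length, which keeps the total loss bounded.

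Several ingredients come from earlier work. The reduction from reconfiguration to augmentation is the one used in~\cite{HH}; see also~\cite{BKO,Wdo}. Updating in batches and limiting the branching of a tree go back to~\cite{AKS,Ann}. Leaving single-blocker steps out of the depth is similar to the treatment of fat edges by Pol\'a\v{c}ek and Svensson~\cite{PS}. Repeated halving with summable losses is a standard way to reduce degrees; see~\cite{Alon,GHH}.

Section~\ref{sec:def} contains the definitions and two lemmas on samples, and Section~\ref{sec:alg} describes the algorithm. We verify its invariants in Section~\ref{sec:analysis}, treat its two outcomes in Sections~\ref{sec:dom} and~\ref{sec:path}, and bound its running time in Section~\ref{sec:time}. Section~\ref{sec:app} concerns hypergraph matchings, and Section~\ref{sec:open} states what remains open.

\section{Definitions and Preliminary Results}\label{sec:def}

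We write $\cls(v)$ for the class containing a vertex $v$, and $\cls(U)$ for the set of classes that meet a set $U$. A PIT $M$ is an \emph{IT of $\B$} if $\cls(M)=\B$.

\begin{definition}[\cite{HH}]\label{def:bicon}
A \emph{biconstellation} for $\B_0\subseteq\V$ is an induced subgraph $C$ of $G[V_{\B_0}]$ with the following property. It has an induced bipartite subgraph $F$, with sides $P_1,P_2$ of equal size, such that each component of $C-V(F)$ is a star with at least one edge, and the leaves of these stars form an IT of $\B_0$ together with either $P_1$ or $P_2$. In a star with one edge, one end is designated as the leaf.
\end{definition}

For the rest of this section, $M$ is a PIT. A vertex is \emph{free} if it lies outside $M\cup N(M)$. To \emph{insert} a free vertex $v$ whose class meets $M$ is to replace the vertex of $M$ in $\cls(v)$ by $v$. We call this operation a \emph{move}.

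\begin{definition}
Fix a set of classes, called \emph{roots}. An \emph{alternating forest} is an ordered independent set $X\subseteq V(G)\setminus M$, whose elements are called \emph{centers}, with the following two properties.
\begin{enumerate}
\item The sets $N(x)\cap M$ for $x\in X$ are nonempty, pairwise disjoint, and disjoint from the roots. The elements of $N(x)\cap M$ are the \emph{leaves} of $x$. A center is \emph{light} if it has one leaf, and \emph{heavy} otherwise.
\item Each center lies in a root, or in the class of the leaf of an earlier light center.
\end{enumerate}
By (2), each center traces back to a unique root, and the centers tracing back to a given root form its \emph{tree}. The \emph{size} of a tree is one more than its number of centers. Its \emph{inner} classes are its root and the classes of the leaves of its light centers. Its \emph{outer} classes are the classes of the leaves of its heavy centers.
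\end{definition}

No center lies in an outer class, and the number of inner classes of a tree is at most its size.

\begin{definition}
A \emph{sample} $W$ is a finite list of vertices, with repetitions allowed, and $|W|$ denotes its length. Its \emph{test sets} are the nonempty sets of the following two kinds: all entries lying in a given class, and all entries adjacent to a given vertex of $M$ or of $W$. The largest size of a test set is denoted by $\load(W)$.
\end{definition}

A sample has at most $|N(W)\cap M|+2|W|$ test sets, and a nonempty sample has load at least $1$. The next lemma is the only place where sparsity is used.

\begin{lemma}\label{lem:sample}
Let $U\subseteq V(G)\setminus M$ and $w>0$.
\begin{enumerate}[(a)]
\item In time $n^{O(1)}$ one can find either a nonempty sample $W$ from $U$ with $|W|\ge(w/4)\load(W)$, or a set $\E$ of at most $w$ classes and a weighting $f$ such that $|f|\le w$ and $f(N(v))\ge1$ for all $v\in U\setminus V_\E$.
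\item If $(G,\V)$ is $r$-sparse, the same holds with $w/(4r)$ in place of $w/4$, with $f$ taking values in $\{0,1\}$, and with $W$ a PIT. The time is $m^{O(1)}n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Maximize $x(U)$ over $x\in\mathbb R_{\ge0}^U$, subject to every neighborhood and every class having weight at most $1$. The dual program minimizes $|f|+g(\V)$ over weightings $f$ and functions $g:\V\to\mathbb R_{\ge0}$ with $f(N(v))+g(\cls(v))\ge1$ for all $v\in U$. If the optimum is at most $w/2$, return $2f$ and the set $\E$ of classes on which $g$ exceeds $1/2$. Otherwise $x(U)>w/2$. Then $U\ne\emptyset$, and so also $x(U)\ge1$. Take $\lfloor2nx_v\rfloor$ copies of each $v\in U$. This sample has load at most $2n$ and length at least $2nx(U)-n\ge nx(U)>nw/2$.

(b) Start with $W$ empty, and let $P$ always denote the set of vertices of $M$ with at least $2r$ neighbors in $W$. While some vertex of $U\setminus N(W\cup P)$ lies in a class that $W$ does not meet, add it to $W$. The final $W$ is a PIT of load at most $2r$. Sparsity gives $2r|P|\le r(|W|+|P|)$, so $|P|\le|W|$. If $|W|>w/2$, return $W$. Otherwise return $\E=\cls(W)$ and the indicator function of $W\cup P$.
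\end{proof}

\begin{lemma}\label{lem:thin}
Let $K\ge1$, and let $W$ be a nonempty sample with load $\mu$ and at most $K|W|$ test sets. Given the test sets, each of the following can be found in polynomial time.
\begin{enumerate}[(a)]
\item If $\delta=(6K/\mu)^{1/5}<1$, a sublist of length at least $(1-\delta)|W|/2$ and load at most $(1+\delta)\mu/2$.
\item A PIT consisting of at least $|W|/(3K\mu^2)$ entries, no two of which have a common neighbor in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Keep each entry with probability $1/2$, using $4$-wise independent coins. The number of entries kept from a test set has mean at most $\mu/2$ and fourth central moment at most $3\mu^2/16$. It therefore exceeds $(1+\delta)\mu/2$ with probability at most $3/(\delta^4\mu^2)$. Discard all entries of every test set for which this happens. The remaining list has the required load, and its expected length is at least
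\[
\frac{|W|}2-K|W|\cdot\mu\cdot\frac3{\delta^4\mu^2}=\frac{(1-\delta)|W|}2 .
\]
There is an explicit probability space of size $|W|^{O(1)}$ carrying $|W|$ fair $4$-wise independent coins~\cite{ABI}, and we try all of its points.

(b) Join two entries if they lie in a common test set or are adjacent in $G$. The resulting graph has average degree at most $K\mu^2+\mu\le2K\mu^2$. The greedy proof of Tur\'an's theorem finds an independent set in it of size at least $|W|/(2K\mu^2+1)$, and this set is as required.
\end{proof}

\section{Algorithm}\label{sec:alg}

One algorithm serves for both theorems. For Theorem~\ref{thm:main} we put $r=1$ and sample with Lemma~\ref{lem:sample}(a). For Theorem~\ref{thm:sparse} we put $\eta=\epsilon$ and sample with Lemma~\ref{lem:sample}(b). After decreasing $\epsilon$ and $\eta$ by a factor of at most $2$, we may assume that their reciprocals are integers. Set
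\[
\theta=\frac{\eta}{400r},\qquad K=\frac4\theta,\qquad \mu_0=6\cdot10^{10}K,\qquad \Lambda=4^{1+1/\epsilon}.
\]

The subroutines operate on a pair $(G,\V)$ with a distinguished class $A$, possibly empty, and a global variable $M$ that is an IT of $\V\setminus\{A\}$. They change $M$ only by moves. Their aim is to reach a free vertex of $A$ or a \emph{certificate}, by which we mean a triple $(\B,D,f)$ such that $\B\subseteq\V\setminus\{A\}$ and
\begin{equation}\label{eq:cert}
(D,f)\text{ dominates }A\cup V_\B,\qquad |D|+|f|\le(2+\epsilon)|\B|,\qquad |f|\le\eta|\B|.
\end{equation}
To \emph{halt} with a certificate is to abandon all active subroutines and pass the certificate to the main algorithm.

\begin{definition}
A \emph{context} is a pair $(D,\Op)$, with $D\subseteq V(G)$ and $\Op\subseteq\V\setminus\{A\}$, such that
\[
A\subseteq N(D),\qquad N(D)\cap M\subseteq D,\qquad M\cap V_\Op\subseteq D\cap N(D).
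\]
Its \emph{slack} is $(2+\epsilon)|\Op|-|D|$.
\end{definition}

Every context has $|D|\ge|\Op|$, so its slack is at most $2m$.

The recursive subroutine \textsc{Release} receives a context $(D,\Op)$ of slack $s\ge1$ and looks for many free vertices in $V_\Op\setminus N(D)$. Each call has its own set $Z$ of such vertices found so far, its own alternating forest $X$ with roots $\Op\setminus\cls(Z)$, and its own sample $W$. The following symbols always refer to the current values of these variables and of $M$:
\begin{gather*}
Y=N(X)\cap M,\qquad Y_W=N(W)\cap M,\qquad \gamma=(1+\epsilon)|Y|-|X|,\\
D'=D\cup X\cup Y\cup Z\cup W\cup Y_W,\qquad \Op'=(\Op\setminus\cls(Z))\cup\cls(Y\cup Y_W).
\end{gather*}

\subsection{Push and Settle}
The subroutine \textsc{Push}$(v)$ turns a free vertex in an inner class into a free vertex in the root of the same tree. While $v$ does not lie in a root, it takes the light center $x$ whose leaf lies in $\cls(v)$, inserts $v$, and sets $v:=x$. It then returns $v$.

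The subroutine \textsc{Settle}$(P)$ takes a set $P$ of free vertices and treats each $v\in P$ in turn, according to the status of $\cls(v)$ at that moment.
\begin{itemize}
\item[-] If $\cls(v)$ is outer or belongs to $\cls(Y_W)$, insert $v$.
\item[-] If $\cls(v)$ is inner, add \textsc{Push}$(v)$ to $Z$ and delete all centers of that tree from $X$. We say that the tree is \emph{finished}.
\item[-] Otherwise do nothing.
\end{itemize}

\subsection{Release}
A call \textsc{Release}$(D,\Op)$ starts with $X,Z,W$ empty and with a \emph{cap} $u=2$. A tree is \emph{full} if its size is at least $u$. To \emph{descend} is to call \textsc{Release}$(D',\Op')$ and apply \textsc{Settle} to the set it returns. The call returns $Z$ as soon as
\[
|Z|>\epsilon s/400,
\]
even in the middle of \textsc{Settle}. Until then it repeats the following \emph{round}.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
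\item While $\gamma\ge s/20$, descend.
\item If the full trees have total size at least $s/10$, set $u:=4u$. If now $u>\Lambda$, \emph{restart} by setting $X:=\emptyset$ and $u:=2$.
\item Let $\mathcal C$ be the set of inner classes of the trees that are not full. Apply Lemma~\ref{lem:sample} with $U=V_{\mathcal C}\setminus N(D')$ and $w=\eta s/100$. If it gives $\E$ and $f$, halt with $(\mathcal C\setminus\E,D',f)$. Otherwise let $W$ be the sample it gives.
\item While $|Y_W|\ge s+|W|/\theta$, descend. Then, if $\load(W)\ge\mu_0$, replace $W$ by the sublist from Lemma~\ref{lem:thin}(a) and go back to the beginning of this step.
\item Let $P$ be the PIT from Lemma~\ref{lem:thin}(b), called the \emph{batch} of this round, and empty $W$. Ignore the vertices of $P$ whose trees were finished in Step 4. Of the others, append to $X$ those with a neighbor in $M$, and then apply \textsc{Settle} to the rest.
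\end{enumerate}

\subsection{Augment}
This subroutine grows a single tree $X$ with root $A$, and again $Y=N(X)\cap M$. Starting from $X=\emptyset$, it repeatedly applies the first of the following rules that is applicable.
\begin{enumerate}[(A1)]
\item Suppose some inner class contains a vertex $v\notin N(X\cup Y)$. If $v$ has a neighbor in $M$, append $v$ to $X$. Otherwise return \textsc{Push}$(v)$.
\item If every center is light, halt with $(\cls(Y),X\cup Y,0)$.
\item Call \textsc{Release}$(X\cup Y,\cls(Y))$ and insert one of the vertices it returns.
\end{enumerate}

\subsection{Main Algorithm}
Given ITs $S$ and $R$, we repeat the following until $S=R$, recording all moves. If $G[S\sd R]$ has an isolated vertex, insert it into whichever of $S,R$ does not contain it. Otherwise, form an auxiliary instance by deleting $N(S\sd R)$ and merging the remains of the classes in $\cls(S\sd R)$ into one class $A$. Run \textsc{Augment} on this instance with $M=S\cap R$, and apply each of its moves to both $S$ and $R$.

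If \textsc{Augment} returns a vertex, insert that vertex into both $S$ and $R$. If it halts with $(\B,D,f)$, identify the classes of $\B$ with the corresponding original classes, and stop with the output
\begin{equation}\label{eq:out}
\B\cup\cls(S\sd R),\qquad D\cup(S\sd R),\qquad f.
\end{equation}

\section{Proofs: Analysis}\label{sec:analysis}

Fix a call \textsc{Release}$(D,\Op)$ of slack $s\ge1$. We show that the following invariants hold, except during the treatment of a single vertex by \textsc{Settle}.
\begin{enumerate}[(I1)]
\item $X$ is an alternating forest with roots $\Op\setminus\cls(Z)$.
\item $Z\subseteq V_\Op$ is a PIT of free vertices, and $X\cup Z$ is independent and disjoint from $N(D)$.
\item No entry of $W$ lies in $N(D\cup X\cup Y\cup Z)$.
\item No move since the start of the call has removed a vertex of $D$ or inserted a vertex of $N(D)$.
\end{enumerate}

\begin{lemma}\label{lem:slack}
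If the invariants hold and the call has not returned, then $(D',\Op')$ is a context with $|\Op'|=|\Op|+|Y|+|Y_W|-|Z|$. Its slack $s'$ satisfies
\begin{equation}\label{eq:slack}
s'\ge0.99s+\gamma+|Y_W|-|W|.
\end{equation}
Whenever the call descends,
\begin{equation}\label{eq:descend}
s'\ge1.04s\qquad\text{and}\qquad s'\ge\epsilon(|Y|+|Y_W|)/2.
\end{equation}
\end{lemma}

\begin{proof}
By (I4), the pair $(D,\Op)$ is still a context. The neighbors of $X\cup W$ in $M$ form $Y\cup Y_W$, and $Y\cup Y_W\cup Z$ has no neighbors in $M$. Hence $(D',\Op')$ is a context. By (I2) and (I3), the sets $Y$, $Y_W$ and $D$ are pairwise disjoint, which gives the formula for $|\Op'|$. Therefore
\[
s'\ge s+(1+\epsilon)(|Y|+|Y_W|)-|X|-|W|-(3+\epsilon)|Z|,
\]
and \eqref{eq:slack} follows from $|Z|\le s/400$.

Since $|X|\le|Y|$, we have $\gamma\ge\epsilon|Y|$. A descent in Step 1 has $W$ empty and $\gamma\ge s/20$. A descent in Step 4 has $|Y_W|\ge s+2|W|$, so $|Y_W|-|W|\ge(s+|Y_W|)/2$. In both cases \eqref{eq:descend} follows from \eqref{eq:slack}.
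\end{proof}

\begin{lemma}\label{lem:settle}
Suppose the invariants hold, and let $P\subseteq V_{\Op'}\setminus N(D')$ be a PIT of free vertices. Then \textnormal{\textsc{Settle}}$(P)$ inserts only free vertices, makes at most $m$ moves, preserves the invariants, and adds nothing to $Y$ or $Y_W$. Unless the call returns, it decreases $|\Op'|$ by at least $|P|$.
\end{lemma}

\begin{proof}
The sets $P$, $X$ and $Z$ are pairwise disjoint. Their union is independent and has no neighbor in $D$ or $W$. Every vertex that is inserted or added to $Z$ comes from $P\cup X$. Consequently no center or entry of $W$ gains a neighbor in $M$, and the vertices of $Z$ and the untreated vertices of $P$ stay free.

An insertion in an outer class removes one leaf of a heavy center. That center still has a leaf, and the class contains no center, so (I1) is preserved. An insertion in a class of $\cls(Y_W)$ does not affect the forest. In \textsc{Push}, inserting $v$ removes the only leaf of $x$, so $x$ becomes free. Each center visited is earlier than the previous one, so \textsc{Push} ends with a free vertex in the root. Deleting the finished tree restores (I1).

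Only vertices of $Y\cup Y_W$ are removed, so there are at most $m$ moves, and (I2)--(I4) are preserved. Finally, no class enters $\Op'$, and once $v\in P$ has been treated, its class is no longer in $\Op'$.
\end{proof}

\begin{lemma}\label{lem:release}
Every call maintains the invariants. In particular, if it returns, then it returns a PIT of more than $\epsilon s/400$ free vertices of $V_\Op\setminus N(D)$, and \textnormal{(I4)} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:descend}, and since slacks are at most $2m$, we may assume by induction that the lemma holds for the recursive calls. Such a call removes no vertex of $D'$ and inserts no vertex of $N(D')$. Thus it changes neither $Y$ nor $Y_W$. It makes no move in a class containing a vertex of $X\cup Z$, because the vertex of $M$ in such a class lies in $D'$. So it preserves the invariants, and Lemma~\ref{lem:settle} applies to the set it returns.

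Restarting, sampling and passing to a sublist clearly preserve the invariants. In Step 3 we have $U\cap M=\emptyset$, as Lemma~\ref{lem:sample} requires, because $M\cap V_{\Op'}\subseteq N(D')$.

Consider Step 5. An inner class stays inner, with the same vertex of $M$, until its tree is finished or a restart occurs. So the vertices of $P$ that are not ignored lie in inner classes and outside $M$. They form a PIT, they lie outside $N(D\cup X\cup Y\cup Z)$ by (I3), and no two have a common neighbor in $M$. Hence those with a neighbor in $M$ are valid new centers, and the rest satisfy the hypothesis of Lemma~\ref{lem:settle}.
\end{proof}

We next show that a batch has size proportional to $s$, however many neighbors the original sample had in $M$.

\begin{lemma}\label{lem:batch}
The hypotheses of Lemma~\ref{lem:thin} hold whenever it is applied. Every batch has at least $\alpha s$ vertices, where $\alpha=\theta/(6K\mu_0)=\Omega(\theta^3)$.
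\end{lemma}

\begin{proof}
We claim that, throughout Step 4,
\begin{equation}\label{eq:ratio}
|W|/\load(W)\ge\theta s/2.
\end{equation}
After Step 3, this ratio is at least $w/(4r)=\theta s$. A descent inserts no neighbor of $W$, so it does not increase the load. Suppose that \eqref{eq:ratio} holds when Lemma~\ref{lem:thin} is about to be applied. Then $s\le2|W|/\theta$, and the number of test sets is at most
\[
|Y_W|+2|W|<s+|W|/\theta+2|W|\le K|W|.
\]
At each halving we have $\load(W)\ge\mu_0$, so $\delta\le1/100$. The halving multiplies the load by at most $0.505$, so the next value of $\delta$ is larger by a factor of at least $0.505^{-1/5}>9/8$. Thus the values of $\delta$ used so far in this round sum to at most $0.09$. Together, the halvings multiply the ratio by at least $\prod\frac{1-\delta}{1+\delta}\ge1-2\sum\delta>1/2$. This proves \eqref{eq:ratio} by induction.

In Step 5 the load $\mu$ is less than $\mu_0$, so the batch has at least $|W|/(3K\mu^2)\ge\theta s/(6K\mu)\ge\alpha s$ vertices.
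\end{proof}

\section{Proofs: Dominating Set}\label{sec:dom}

\begin{lemma}\label{lem:cert}
If a call of slack $s$ halts in Step 3 with $(\B,D',f)$, then this triple is a certificate and $|\B|\ge0.12s$.
\end{lemma}

\begin{proof}
At this point $W$ is empty, so $\Op'$ consists of the inner and outer classes. By Step 1 we have $\gamma<s/20$, so the number of outer classes is at most $2(|Y|-|X|)\le2\gamma<s/10$.

Only a tree that is not full receives new centers in a round, and it receives at most one in each class of $\mathcal C$ belonging to it. Hence every tree always has size less than $2u$. It follows that no tree is full just after the cap changes. So after Step 2, the full trees have fewer than $s/10$ inner classes in total.

Finally, $|\E|\le w\le s/100$. Thus $|\Op'\setminus\B|\le0.21s$, and \eqref{eq:slack} gives
\[
(2+\epsilon)|\B|-|D'|\ge0.99s-0.63s=0.36s.
\]
In particular $|\B|\ge0.12s$. Since $|f|\le\eta s/100$, both inequalities in \eqref{eq:cert} hold. The set $D'$ dominates $A$ because $(D',\Op')$ is a context, and $(D',f)$ dominates $V_\B$ by Lemma~\ref{lem:sample}.
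\end{proof}

\begin{lemma}\label{lem:augment}
The subroutine \textnormal{\textsc{Augment}} applies \textnormal{(A1)} at most $m$ times and \textnormal{(A3)} at most $m^2$ times. Each application of \textnormal{(A3)} is to a context of slack at least $1$. If \textnormal{\textsc{Augment}} returns a vertex, this is a free vertex of $A$, and if it halts, it does so with a certificate.
\end{lemma}

\begin{proof}
The set $X\cup Y$ dominates itself. So the vertex $v$ in (A1) lies outside $X\cup M$, and it is either a valid new center or free. In the second case \textsc{Push} produces a free vertex of $A$, as in the proof of Lemma~\ref{lem:settle}.

If (A1) does not apply, then $X\cup Y$ dominates all inner classes, including $A$. In (A2) every class of $\cls(Y)$ is inner and $|X\cup Y|=2|\cls(Y)|$, so we have a certificate. In (A3) the pair $(X\cup Y,\cls(Y))$ is a context of slack at least $|Y|-|X|\ge1$. If the call halts, Lemma~\ref{lem:cert} applies. Otherwise the inserted vertex lies outside $N(X\cup Y)$, and hence in an outer class. A heavy center then loses one leaf, and $X$ remains an alternating forest.

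No center is deleted or gains a leaf before \textsc{Augment} ends. There are fewer than $m$ centers, each of which starts with fewer than $m$ leaves, and the two bounds follow.
\end{proof}

\begin{lemma}\label{lem:stars}
In the setting of Theorem~\ref{thm:sparse}, suppose that $(G,\V)$ is $r$-claw-free and that \textnormal{\textsc{Augment}} halts with $(\B,D^*,f)$. Then $D^*=X^*\cup Y^*\cup Z^*$, where
\begin{enumerate}[(a)]
\item $G[X^*\cup Y^*]$ is a disjoint union of stars, each with at least one edge, whose set of centers is $X^*$ and whose set of leaves is $Y^*\subseteq M$;
\item $\cls(X^*)\subseteq\{A\}\cup\cls(Y^*)$ and $\B\subseteq\cls(Y^*)$;
\item $|Z^*|+|f|\le\epsilon|\B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a halt in (A2) this is immediate, with $Z^*=\emptyset$. Suppose that a call of slack $s$ halts in Step 3. Claw-freeness gives $|Y_W|\le r|W|\le|W|/\theta$ for every sample, so no call ever descends in Step 4. Hence all active calls have empty samples. Let $X^*$, $Y^*$ and $Z^*$ be the unions of the sets $X$, $Y$ and $Z$ over all active subroutines, including \textsc{Augment}. The centers of each call have no neighbors among the centers and leaves of the subroutines above it, which gives (a). The roots of each call are classes of leaves of those subroutines, which gives (b). By \eqref{eq:descend}, Lemma~\ref{lem:cert} and $\eta=\epsilon$,
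\[
|Z^*|+|f|\le\frac{\epsilon s}{400}\sum_{j\ge0}1.04^{-j}+\frac{\epsilon s}{100}=0.075\,\epsilon s<\epsilon|\B|.\qedhere
\]
\end{proof}

\section{Proofs: $S$--$R$ Path}\label{sec:path}

We now verify the outputs of the main algorithm. Termination and the quantitative bounds are proved in Section~\ref{sec:time}.

\medskip
\noindent\textbf{Correctness of Theorems~\ref{thm:main} and~\ref{thm:sparse}:}
An isolated vertex of $G[S\sd R]$ is free with respect to the IT that does not contain it, and inserting it decreases $|S\sd R|$. Suppose that there is no such vertex, so that $S\sd R\subseteq N(S\sd R)$. The set $S\cap R$ avoids $N(S\sd R)$, and is therefore an IT of the auxiliary classes other than $A$. Every PIT of the auxiliary instance is a PIT of the original one, so sparsity and claw-freeness are inherited.

No vertex of the auxiliary instance belongs to $S\sd R$ or has a neighbor in it. Hence every move of \textsc{Augment} is a move for both $S$ and $R$, and leaves $S\sd R$ unchanged. A free vertex of $A$ is free with respect to both ITs, and inserting it decreases $|S\sd R|$. So, unless a certificate appears, the two ITs coincide after at most $m$ iterations. The two recorded sequences of moves then form a walk between the original ITs, from which we extract a path.

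Suppose instead that \textsc{Augment} halts with a certificate. The set $S\sd R$ dominates all deleted vertices and has size $2|\cls(S\sd R)|>0$. By \eqref{eq:cert}, the output \eqref{eq:out} is as required in Theorem~\ref{thm:main}. For Theorem~\ref{thm:sparse}, the weighting $f$ takes values in $\{0,1\}$, and we add its support to the dominating set.

In the claw-free case, take $X^*$ and $Y^*$ from Lemma~\ref{lem:stars}. There are no edges between $X^*\cup Y^*$ and $S\sd R$. So $G[X^*\cup Y^*\cup(S\sd R)]$ is a biconstellation for $\B_0=\cls(Y^*)\cup\cls(S\sd R)$, with $F=G[S\sd R]$, and it has no isolated vertices. By Lemma~\ref{lem:stars}(c), it omits at most $\epsilon|\B|$ vertices of the dominating set. The output has at least $|\B|+1$ classes, so this is the required bound.\qed

\begin{remark}\label{rem:exist}
To find one IT, we can start from $M=\emptyset$ and repeatedly run \textsc{Augment} on the classes of $\cls(M)$ together with one further class $A$, adding the returned vertex to $M$. Within the time bounds of Theorems~\ref{thm:main} and~\ref{thm:sparse}, this gives either an IT or the corresponding dominating pair or set, with $|\B|-1$ in place of $|\B|$ in the bounds. This extends the algorithm of~\cite{GH} in the same ways.
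\end{remark}

\section{Proofs: Running Time}\label{sec:time}

The cap and the restarts prevent the work of a call from being concentrated on a few roots.

\begin{lemma}\label{lem:rounds}
A call of \textnormal{\textsc{Release}} has at most $2+\Lambda/(\alpha\epsilon)$ rounds.
\end{lemma}

\begin{proof}
In Step 5 the cap is at most $\Lambda/2$. As observed in the proof of Lemma~\ref{lem:cert}, every tree therefore has size less than $\Lambda$. So, before the call returns, the finished trees have total size at most
\begin{equation}\label{eq:finished}
\Lambda|Z|\le\Lambda s/400.
\end{equation}
In Steps 2 and 3 we also have
\begin{equation}\label{eq:X}
|X|\le|Y|\le\gamma/\epsilon<s/(20\epsilon).
\end{equation}

Call a maximal period with constant cap $u\le\Lambda$ a \emph{phase}. At the start of a phase every tree has size at most $u/2$. When Step 2 ends the phase, the trees of size at least $u$ have total size at least $s/10$. So at least $s/20$ centers were added during the phase.

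Each restart is preceded by $1+1/\epsilon$ phases since the previous restart, or since the start of the call. These phases add at least $s/20+s/(20\epsilon)$ centers. By \eqref{eq:X}, at least $s/20$ of these centers belong to trees that were finished before the restart. By \eqref{eq:finished}, there are at most $\Lambda$ restarts.

Now consider the beginning of any execution of Step 3, and count the vertices in all earlier batches, with multiplicity. A batch vertex that does not become a center lies in an inner class of a tree finished in the same round. Since each batch is a PIT, \eqref{eq:finished} bounds the number of such vertices. A batch vertex that becomes a center has been deleted with a finished tree, has been deleted in a restart, or is still in $X$. The total is therefore at most
\[
\frac{2\Lambda s}{400}+\frac{(\Lambda+1)s}{20\epsilon}\le\frac{\Lambda s}{\epsilon}.
\]
By Lemma~\ref{lem:batch}, there are at most $\Lambda/(\alpha\epsilon)$ earlier batches.
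\end{proof}

\begin{lemma}\label{lem:children}
There is $Q=O(\Lambda/(\alpha\epsilon^3))$ such that, for every $t\ge s$, a call of slack $s$ makes at most $Q$ direct recursive calls with slack in $[t,2t)$.
\end{lemma}

\begin{proof}
Consider Step 1 of one round, or the whole of Step 4 of one round. During it, the quantity $\Phi=|Y|+|Y_W|-|Z|=|\Op'|-|\Op|$ never increases, and $\Phi\ge-s\ge-t$ until the call returns. At the first descent with slack in $[t,2t)$, we have $\Phi\le4t/\epsilon$ by \eqref{eq:descend}. By Lemmas~\ref{lem:settle} and~\ref{lem:release}, each such descent either ends the call or decreases $\Phi$ by at least $\epsilon t/400$. So there are at most $1+2000/\epsilon^2$ of them. Lemma~\ref{lem:rounds} completes the proof.
\end{proof}

\noindent\textbf{Running Time:}
Let $b\ge2$ be the least integer with $1.04^b\ge4Q$. Then
\[
b=O(\log Q)=O(1/\epsilon+\log(1/\theta)),
\]
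which is $O(a)$ in the setting of either theorem. We claim that a call of slack $s$ gives rise to at most $(3m/s)^b$ calls in total, itself included. Its direct recursive calls have slack at least $1.04s$, and all slacks are at most $2m$. Hence we may use induction, and Lemma~\ref{lem:children} bounds the total by
\[
1+Q\sum_{j\ge0}\left(\frac{3m}{1.04\cdot2^js}\right)^b\le1+\frac12\left(\frac{3m}s\right)^b\le\left(\frac{3m}s\right)^b.
\]
The last inequality holds because $3m/s\ge3/2$ and $b\ge2$.

By Lemma~\ref{lem:augment}, the whole algorithm makes at most $m^3(3m)^b$ calls of \textsc{Release}. Each has $2^{O(a)}\le m^{O(a)}$ rounds. There is at most one execution of \textsc{Settle} per call and one per round, and each makes at most $m$ moves. So the path has length $m^{O(a)}$.

With Lemma~\ref{lem:sample}(a), a sample has length at most $2mn$ and is halved $O(\log n)$ times, so the work per call and per round is $n^{O(1)}$. With Lemma~\ref{lem:sample}(b), a sample has length at most $m$, and this work is $m^{O(1)}n^2$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:sparse}.\qed

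\begin{proof}[Proof of Corollary~\ref{cor:degree}]
(a) We use the theorem of Lov\'asz~\cite{Lov} that, when all sets have size at most $\Delta$, the greedy set cover is at most $1+\ln\Delta$ times as large as any fractional cover. Apply Theorem~\ref{thm:main} with $\epsilon/2$ and $\eta=\epsilon/(2+2\ln\Delta)$. In the second outcome, the greedy algorithm dominates $V_\B\setminus N(D)$ with at most $\epsilon|\B|/2$ further vertices.

(b) Apply Theorem~\ref{thm:main} with $\epsilon/2$ and $\eta=1$. The second outcome would give $|V_\B|\le\Delta(|D|+|f|)<(2+\epsilon)\Delta|\B|$, which is impossible.
\end{proof}

\section{Application: Paths Between Hypergraph Matchings}\label{sec:app}

Let $H=(A,B,E)$ be an $r$-uniform bipartite hypergraph, where $r\ge2$, so that each hyperedge has one vertex in $A$ and $r-1$ vertices in $B$. A \emph{perfect matching} consists of $m=|A|$ disjoint hyperedges. For $T\subseteq A$, let $E_T$ be the set of hyperedges meeting $T$. Let $\tau_B(E_T)$ be the least size of a subset of $B$ meeting all of them, and let $\tau^*_B(E_T)$ be its fractional relaxation.

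Following~\cite{HH}, let $G^H$ be the graph on $E$ in which two hyperedges are adjacent when they meet in $B$, and let $\mathcal A$ partition $E$ according to the vertex in $A$. This pair is $r$-claw-free, and its ITs are the perfect matchings of $H$.

\begin{theorem}
Let $\epsilon\in(0,1]$. For each of the two choices below, there is an algorithm that takes two perfect matchings of $H$, and finds in time $m^{O(a)}(r|E|)^{O(1)}$ either a path of length $m^{O(a)}$ between them in $\RG(G^H,\mathcal A)$, or a nonempty $T\subseteq A$ satisfying the stated bound:
\begin{enumerate}[(a)]
\item $a=r/\epsilon$ and $\tau_B(E_T)\le(2r-3+\epsilon)|T|$;
\item $a=1/\epsilon$ and $\tau_B^*(E_T)\le(2+\epsilon)(r-1)|T|$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we may assume that the second outcome occurs, and we let $T\subseteq A$ correspond to $\B$.

(a) We count as in \cite[Theorem 8.2]{HH}. Apply Theorem~\ref{thm:sparse} with $\epsilon'=\epsilon/(r-1)$, and let $C$ be the biconstellation. A component of $C$ has $k\ge2$ vertices, and the corresponding hyperedges contain at most $(r-2)k+1\le(r-3/2)k$ vertices of $B$. So the hyperedges of $D$ contain at most
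\[
(r-\tfrac32)|D|+\tfrac12|D\setminus V(C)|\le\bigl(2r-3+(r-1)\epsilon'\bigr)|T|
\]
vertices of $B$, and these vertices meet every hyperedge of $E_T$.

(b) Apply Theorem~\ref{thm:main} with $\eta=1$. Give each $v\in B$ the weight $|\{e\in D:v\in e\}|+\sum_{e\ni v}f(e)$. This is a fractional cover of $E_T$ of total weight $(r-1)(|D|+|f|)$.
\end{proof}

Part (a) improves the exponent in \cite[Theorem 8.2]{HH}. In part (b) the exponent does not depend on $r$. For the problem of finding one perfect matching, such independence was obtained by Buci\'c, He, Huang, and Saranurak~\cite{BHHS} under the condition $\tau_B(E_T)\ge4(r-1)^2|T|$ for all $T\subseteq A$.

\section{Conclusion and Open Problems}\label{sec:open}

\subsection{Conclusion}
We have extended Theorem~\ref{thm:HH} to $r$-sparse pairs with exponent $O(1/\epsilon+\log r)$, and to all graphs when an arbitrarily small fixed proportion of the dominating set may be fractional.

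\subsection{Open Problems}
We have not fully answered the question of Hajebi and Haxell about general graphs, which asks for an integral dominating set. Rounding the weighting in Theorem~\ref{thm:main} can cost an unbounded factor, and the logarithm of that factor enters the exponent.

\begin{problem}
For fixed $\epsilon$, can one of the outcomes of Theorem~\ref{thm:main} be found in polynomial time with $f=0$?
\end{problem}

The question of fixed-parameter tractability \cite[Problem 9.2]{HH} also remains open. The term $1/\epsilon$ in our exponents comes only from the bound $\Lambda$ on the size of a tree. All other losses contribute $O(\log(r/(\epsilon\eta)))$.

\begin{problem}
Does Theorem~\ref{thm:sparse} hold with $a=\log(2r/\epsilon)$?
\end{problem}

\end{document}
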